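\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{disc}[thm]{Discussion}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inc}{\subseteq}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}

\title[Base ideals and quotients of squared norms]{Base ideals, quotients of
squared norms, and the Hermitian seventeenth problem for analytic functions}
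\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hermitian analogue of Hilbert's seventeenth problem asks which functions
have the form $\|A\|^2/\|B\|^2$, where $A$ and $B$ are holomorphic maps to a
Hilbert space. Varolin solved it for algebraic functions. We solve it for
real-analytic germs and for Hermitian functions on Stein manifolds. A germ is
such a quotient if and only if its pullback to each holomorphic curve is zero or
is $|t|^{2k}$ times a positive real-analytic function. To a Hermitian function
$r$ on a Stein manifold we attach a coherent ideal $\cI$ and, at each point, a
Hermitian form on the dual of $\cI/\m\cI$. We prove that $r$ has a denominator
without zeros if and only if all these forms are positive definite, and that $r$
has a denominator if and only if its germs have denominators whose ideals are
the stalks of one coherent ideal. It follows that the curve test is a global
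criterion in dimensions $1$ and $2$. It fails to be one on every Stein manifold
of dimension at least $3$, and on $\C^3$ it fails for a polynomial.
\end{abstract}

\subjclass[2020]{Primary 32A70, 32E10; Secondary 13B22, 14P99, 32A36}
\keywords{squared norm, Hilbert's seventeenth problem, base ideal, Stein manifold}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

John D'Angelo \cite{DA05,DA11} has studied a complex form of Hilbert's
seventeenth problem: which nonnegative functions can be written as
$\|A\|^2/\|B\|^2$ with $A$ and $B$ holomorphic? Nonnegativity is far from
sufficient. Varolin \cite{Var} found the answer for polynomials, and more
generally for Hermitian algebraic functions on projective manifolds. We give the
answer for analytic functions, with no hypothesis of algebraicity or finite
rank. Theorem~\ref{thm:local} treats arbitrary real-analytic germs.
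Theorems~\ref{thm:definite} and~\ref{thm:global} treat functions on $\C^n$ and
on any other Stein manifold.

The local and global answers are different. On a Stein manifold of dimension at
most two, a Hermitian function that is such a quotient near every point is one
globally (Corollary~\ref{cor:dimtwo}). By contrast, the polynomial
\[
(1+|t|^2)\bigl(|x|^2-|y|^2\bigr)^2+4|xy|^2
\]
is such a quotient on every ball in $\C^3$, but not on $\C^3$. There is a similar
function on every Stein manifold of dimension at least three
(Theorem~\ref{thm:counter}).

We now fix terminology. Throughout, $M$ is a connected complex manifold of
dimension $n\geq1$, and Hilbert spaces are separable. A \emph{Hermitian
function} on $M$ is a function $r(z,w)$ on $M\times M$ that is holomorphic in
$z$ and satisfies $r(w,z)=\overline{r(z,w)}$. It is determined by the function
$r(z)=r(z,z)$, and inequalities such as $r\geq0$ refer to the latter. Every
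real-valued real-analytic germ comes from a Hermitian function on a small ball.

A \emph{squared norm} is a Hermitian function of the form
$\langle A(z),A(w)\rangle$, written $\|A\|^2$, where $A$ is a holomorphic map to
a Hilbert space $E$. The functions $\langle A,e\rangle$, $e\in E$, are the
\emph{components} of $A$. A Hermitian function $r$ is a squared norm exactly
when all the finite matrices $\bigl(r(z_k,z_l)\bigr)$ are positive semidefinite
\cite{Ar}. Products of squared norms are squared norms, since
$\|A\|^2\|B\|^2=\|A\otimes B\|^2$. A \emph{denominator} for $r$ is a squared
norm $s\not\equiv0$ such that $sr$ is a squared norm. If one exists, $r$ is a
\emph{quotient of squared norms}.

The subject begins with Quillen \cite{Qu}, who showed that a bihomogeneous
polynomial that is positive away from the origin has a power of $|z|^2$ as a
denominator. Catlin and D'Angelo \cite{CD96,CD99} reproved this with the Bergman
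projection and extended it to bundles on compact manifolds. Lempert \cite{Le}
used squared norms with infinitely many components to embed strictly
pseudoconvex domains in the ball of Hilbert space, and D'Angelo and Varolin
\cite{DV} compared various positivity conditions for Hermitian functions.
Varolin's theorem rests on resolving a base locus and applying \cite{CD99}. In
the form given in \cite{DA11}, it says that a polynomial is a quotient of
squared norms of polynomial maps if and only if it equals $\|f\|^2-\|f'\|^2$ for
polynomial maps with $\|f'\|\leq c\|f\|$, $c<1$. An equivalent test by curves,
and the equivalence with dividing a squared norm, are also in \cite{Var,DA11}.
Theorem~\ref{thm:local} extends all three statements to real-analytic germs. We
know of no earlier characterization in the transcendental case, either local or
global.

The paper is arranged as follows. In \S\ref{sec:base} we define the base ideal
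of a Hermitian function and its leading form at a point. This is a Hermitian
form on a finite-dimensional space, even when the function has infinite rank. In
\S\ref{sec:definite} we show that positivity of the leading forms yields a
denominator without zeros. This is the main analytic step. In \S\ref{sec:local}
we apply Quillen's theorem in the special fiber ring of the base ideal and
obtain the local theorem. In \S\ref{sec:global} we glue local denominators. The
resulting criterion involves the choice of a coherent ideal, and
\S\ref{sec:counter} shows that no criterion stated separately for each germ can
replace it.

The test by curves will be used in the following form.

\begin{defn}\label{def:curve}
A Hermitian function $r$ \emph{passes the curve test} at $p$ if, for every
holomorphic germ $\gamma:(\C,0)\to(M,p)$, either $r(\gamma(t))\equiv0$ or
$r(\gamma(t))=|t|^{2k}u(t)$, where $k\geq0$ is an integer and $u$ is
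real-analytic with $u(0)>0$.
\end{defn}

\section{Properties of the base ideal}\label{sec:base}

In this section we attach finite-dimensional data to a Hermitian function at
each point. We write $(\cO_p,\m)$ for the local ring of $M$ at $p$, and we use
Cartan's Theorems A and B freely. We first record a standard fact.

\begin{lemma}\label{lem:division}
Let $M$ be Stein, let $g_1,\dots,g_k\in\cO(M)$, and let $G:M\to E$ be a
holomorphic map to a Hilbert space whose components are sections of the ideal
sheaf $(g_1,\dots,g_k)$. Then $G=\sum_i g_iC_i$ for some holomorphic maps
$C_i:M\to E$.
\end{lemma}

\begin{proof}
The space $\Gamma$ of global sections of the ideal is closed in $\cO(M)$, so it
is a nuclear Fr\'echet space, and the hypothesis says that
$G\in\Gamma\,\widehat\otimes\,E$. The map $\cO(M)^k\to\Gamma$ is onto by
Theorem~B. A surjection of Fr\'echet spaces remains onto after completed
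projective tensor product with $E$; see \cite[Chapters 43, 44 and 50]{Tr}.
\end{proof}

\begin{disc}\label{disc:jets}
A \emph{jet functional} at $p$ is a linear map $\lambda:\cO_p\to\C$ that kills a
power of $\m$. It is a finite linear combination of derivatives at $p$, so it
can be applied to holomorphic maps into Hilbert space, and it commutes with
locally uniform limits. Let $J\inc\cO_p$ be an ideal. By Krull's intersection
theorem, $J$ is the common kernel of the jet functionals that kill it. In
particular, $J$ is closed under uniform convergence near $p$. By the Artin--Rees
lemma, every linear functional on $J/\m J$ is induced by a jet functional.

The \emph{base ideal} $\cI_r$ of a Hermitian function $r$ is the ideal sheaf
generated by the functions $r(\cdot,w)$, $w\in M$. It is coherent, being
generated by global sections. For a jet functional $\lambda$, the function
$w\mapsto\lambda\bigl(r(\cdot,w)\bigr)$ is antiholomorphic. Hence we get the
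same ideal if $w$ is confined to any nonempty open set, and the stalk
$\cI_{r,p}$ depends only on the germ of $r$ at $p$. Clearly
$\cI_{rs}\inc\cI_r\cI_s$.
\end{disc}

\begin{lemma}\label{lem:decomp}
Every Hermitian function has the form $r=\|f\|^2-\|f'\|^2$, where the components
of $f$ and $f'$ together generate $\cI_r$.
\end{lemma}

\begin{proof}
Choose a continuous function $b\geq1$ with $|r(z,w)|\leq b(z)b(w)$, and a
measure with positive continuous density for which $b\in L^2$. The integral
operator with kernel $r$ is self-adjoint and Hilbert--Schmidt. Thus
$r(z,w)=\sum_j\mu_je_j(z)\overline{e_j(w)}$ in $L^2$, with orthonormal $e_j$ and
bounded nonzero real $\mu_j$. The formula
$\mu_je_j=\int r(\cdot,w)e_j(w)$ shows that $e_j$ is holomorphic and is killed
by every jet functional that kills a stalk of $\cI_r$. So $e_j$ is a section of
$\cI_r$.

By Bessel's inequality $\sum_j|e_j|^2$ is locally bounded. We may therefore take
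$f=(\sqrt{\mu_j}\,e_j)_{\mu_j>0}$ and $f'=(\sqrt{-\mu_j}\,e_j)_{\mu_j<0}$. Their
components are sections of $\cI_r$, and each $r(\cdot,w)$ is a difference of two
of them.
\end{proof}

\begin{defn}\label{def:form}
Let $J\inc\cO_p$ be an ideal containing $\cI_{r,p}$. The \emph{leading form} of
$r$ at $p$, relative to $J$, is the Hermitian form on $(J/\m J)^*$ given by
\[
[r]_p(\lambda)=\lambda_z\overline\lambda_w\,r(z,w)=\|\lambda f\|^2-\|\lambda f'\|^2 .
\]
Here $\lambda$ is extended to a jet functional,
$\overline\lambda(\overline u)=\overline{\lambda(u)}$, and $f,f'$ are as in
Lemma~\ref{lem:decomp}. The last expression shows that the extension is
irrelevant. We say that $r$ is \emph{$J$-definite} at $p$ if $[r]_p$ is positive
definite. In that case no nonzero $\lambda$ kills $\cI_{r,p}$, so $J=\cI_{r,p}$
by Nakayama's lemma. We then also say simply that $r$ is \emph{definite} at $p$.
\end{defn}

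Let $g_1,\dots,g_k$ generate $J$. By Lemmas~\ref{lem:division}
and~\ref{lem:decomp} we can write
\begin{equation}\label{eq:rep}
r(z,w)=\sum_{i,j}h_{ij}(z,w)\,g_i(z)\overline{g_j(w)}
\end{equation}
near $p$, with $h_{ij}$ holomorphic in $(z,\overline w)$ and
$h_{ji}(w,z)=\overline{h_{ij}(z,w)}$. Since $\lambda(ug_i)=u(p)\lambda(g_i)$ for
$u\in\cO_p$, we get
\begin{equation}\label{eq:form}
[r]_p(\lambda)=\sum_{i,j}h_{ij}(p,p)\,\lambda(g_i)\overline{\lambda(g_j)} .
\end{equation}

Leading forms can be multiplied. For ideals $I,J\inc\cO_p$, the dual of
multiplication embeds $(IJ/\m IJ)^*$ in $(I/\m I)^*\otimes(J/\m J)^*$. We define
the product of forms on the two factors to be the restriction of their tensor
product. A product of positive definite forms is positive definite.

\begin{prop}\label{pr:basic}
Let $r,s$ be Hermitian functions and let $\cI,\cJ$ be coherent ideals.
\begin{enumerate}[label=(\alph*)]
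\item The base ideal of $\|A\|^2$ is generated by the components of $A$, and
$\|A\|^2$ is definite everywhere. The base ideal of a product of squared norms
is the product of their base ideals.
\item If $\cI_r\inc\cI$ and $\cI_s\inc\cJ$, then $[rs]_p=[r]_p[s]_p$ relative to
$\cI\cJ$. In particular, $[\chi r]_p=\chi(p)[r]_p$ relative to $\cI$, for every
Hermitian function $\chi$.
\item The set of points at which $r$ is $\cJ$-definite is open.
\item If $r$ is $\cJ$-definite on a compact set and $\cI_s\inc\cJ$, then there
is a constant $C$ with $-C[r]_p\leq[s]_p\leq C[r]_p$ for all $p$ in that set.
\end{enumerate}
\end{prop}

\begin{proof}
The ideal generated by the components of $A$ contains the base ideal, and
relative to it the leading form is $\|\lambda A\|^2$, which is positive for
$\lambda\neq0$. The components of $A\otimes B$ are limits of sums of products of
components. This proves (a). Part (b) follows from \eqref{eq:form}.

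For (c) and (d), write $r$ and $s$ as in \eqref{eq:rep} using minimal generators
of $\cJ_p$. If $r$ is $\cJ$-definite at $p$, then the matrix
$\bigl(h_{ij}(q,q)\bigr)$ is positive definite at $q=p$, and so uniformly for
$q$ near $p$. The $g_i$ generate $\cJ_q$ for such $q$, and \eqref{eq:form} at
$q$ gives both assertions.
\end{proof}

\section{Definite functions are quotients of squared norms}\label{sec:definite}

In this section $M$ is Stein, and we fix a closed embedding $M\inc\C^N$. We
first prove a result for operator-valued functions that are positive on the
diagonal. The use of the Bergman projection follows Catlin and D'Angelo
\cite{CD96}, with H\"ormander's estimate in place of their compactness argument.
We then reduce to this result by using the relations among the generators of the
base ideal.

\begin{lemma}\label{lem:operator}
Let $a$ and $b$ be holomorphic maps from $M$ to the bounded operators from a
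Hilbert space $E$ to Hilbert spaces $E'$ and $E''$, respectively. Suppose that
\[
\|a(z)x\|^2-\|b(z)x\|^2\geq\delta(z)\|x\|^2\qquad(z\in M,\ x\in E)
\]
for a positive continuous function $\delta$. Then there is a squared norm $K>0$
such that $K\cdot\bigl(\|aG\|^2-\|bG\|^2\bigr)$ is a squared norm for every
holomorphic $G:M\to E$.
\end{lemma}

\begin{proof}
Measure forms on $M$ with $\omega=i\partial\overline\partial|z|^2$. Choose a
continuous function $c>0$ with $|(\partial a)x|^2\leq c\,\delta\,\|x\|^2$ for
all $x\in E$. Let $\Phi=\kappa(|z|^2)$ and $d\sigma=e^{-\Phi}\omega^n$, where
$\kappa$ is smooth, convex, and increases so rapidly that
\[
\sigma(M)<\infty\qquad\text{and}\qquad
i\partial\overline\partial\Phi+\Ric(\omega)\geq c\,\omega .
\]
Let $\Omega_j=M\cap\{|z|<j\}$. This is a relatively compact Stein open set. Let
$K_j$ be the Bergman kernel of $L^2(\Omega_j,\sigma)$, and let $P$ be the
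orthogonal projection onto the \emph{antiholomorphic} functions. The complex
conjugate of H\"ormander's estimate (\cite{Ho}, \cite[VIII.6]{Dem}) states that
\begin{equation}\label{eq:hormander}
\|v-Pv\|^2\leq\int_{\Omega_j}c^{-1}|\partial v|^2\,d\sigma
\end{equation}
for smooth $v\in L^2(\Omega_j,\sigma)$. Summing over an orthonormal basis gives
the same estimate for maps into a Hilbert space.

Take finitely many $z_k\in\Omega_j$ and $x_k\in E$, and let
$u=\sum_kK_j(z_k,\cdot)\,x_k$. This map is antiholomorphic and square
integrable, and $a,b$ are bounded on $\Omega_j$. For a square integrable
holomorphic function $\phi$ and $y\in E'$, the reproducing property gives
\[
\int_{\Omega_j}\langle au,\overline\phi\,y\rangle\,d\sigma
=\sum_k\phi(z_k)\,\langle a(z_k)x_k,y\rangle .
\]
Hence $P(au)=\sum_kK_j(z_k,\cdot)\,a(z_k)x_k$, and likewise for $b$. Since
$\partial(au)=(\partial a)u$, estimate \eqref{eq:hormander} yields
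\begin{align*}
\sum_{k,l}K_j(z_k,z_l)&\Bigl(\langle a(z_k)x_k,a(z_l)x_l\rangle
-\langle b(z_k)x_k,b(z_l)x_l\rangle\Bigr)\\
&=\|P(au)\|^2-\|P(bu)\|^2\\
&\geq\int_{\Omega_j}\bigl(\|au\|^2-c^{-1}|(\partial a)u|^2-\|bu\|^2\bigr)\,d\sigma
\ \geq\ 0 .
\end{align*}

On $\Omega_j$ we have $1/\sigma(M)\leq K_{j+1}(z,z)\leq K_j(z,z)$. By Montel's
theorem a subsequence of the $K_j$ converges to a squared norm $K>0$ on $M$, and
the inequality above holds for $K$. To finish, take each $x_k$ to be a scalar
multiple of $G(z_k)$.
\end{proof}

\begin{disc}[Gaussian cutoffs]\label{disc:gauss}
As in Whitney's approximation theorem \cite{Wh}, we use Gaussians in place of a
partition of unity. For $p\in M$, $0<\eps\leq1/3$ and $t>0$, let
\[
\chi(z,w)=\exp t\bigl(4\eps^2-\langle z-p,w-p\rangle\bigr).
\]
This is a positive Hermitian function. As $t\to\infty$, $\chi(z)$ tends
uniformly to $\infty$ on $|z-p|\leq\eps$, and uniformly to $0$ on
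$|z-p|\geq3\eps$.

The identity $e^{-t|z|^2}=\cosh(t|z|^2)-\sinh(t|z|^2)$ shows that
$\chi=\|\phi\|^2-\|\psi\|^2$, with
\[
\chi^{+}:=\|\phi\|^2+\|\psi\|^2
=\exp t\bigl(4\eps^2-|p|^2+2\operatorname{Re}\langle z,p\rangle+|z|^2\bigr).
\]
In particular $|\chi(z,w)|^2\leq\chi^+(z)\chi^+(w)$. If $|p|\geq2$ and
$|z|\leq|p|/4$, the expression in parentheses is at most
$\frac49-\frac7{16}|p|^2<0$. So $\chi^+$ tends uniformly to $0$ there.

Suppose a radius $\eps\leq1/3$ has been assigned to each point of $M$. By
covering compact shells, we find a sequence $p_\nu$ with $|p_\nu|\to\infty$ such
that the sets $D_\nu=M\cap\{|z-p_\nu|\leq\eps_\nu\}$ cover $M$. Let $\chi_\nu$
be the Gaussian with data $p_\nu,\eps_\nu,t_\nu$. Given any continuous functions
$F_\nu\geq0$ on $M$, there are lower bounds for the $t_\nu$ which ensure that
\begin{equation}\label{eq:converge}
\sum_\nu\chi_\nu^+F_\nu\quad\text{converges uniformly on compact sets.}
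\end{equation}
Indeed, it is enough that $\chi_\nu^+F_\nu\leq2^{-\nu}$ on $|z|\leq|p_\nu|/4$
whenever $|p_\nu|\geq2$.
\end{disc}

\begin{thm}\label{thm:definite}
A nonzero Hermitian function $r$ on a Stein manifold has a denominator without
zeros if and only if it is definite at every point.
\end{thm}

\begin{proof}
Suppose that $K>0$ and $Kr$ are squared norms. Near any point $1/K$ is
Hermitian, so $r$ is definite by Proposition~\ref{pr:basic}(a),(b).

Conversely, let $r$ be definite everywhere. Take $f,f'$ from
Lemma~\ref{lem:decomp} and let $G=(f,f'):M\to E=E_+\oplus E_-$. For
$x=(x_+,x_-)\in E$ put $H(x)=\|x_+\|^2-\|x_-\|^2$, so that $r=H(G)$.

Fix $p\in M$ and let $I=\cI_{r,p}$. Choose a bounded linear map $\pi:E\to\C^k$
such that the entries of $g=\pi G$ minimally generate $I$. The coherent ideal
$(g):\cI_r$ has stalk $\cO_p$ at $p$, so it has a global section $\alpha$ with
$\alpha(p)=1$. By Lemma~\ref{lem:division}, $\alpha G=Cg$ for a holomorphic
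family of operators $C(z):\C^k\to E$. Set
\[
R(z)=\alpha(z)\,\mathrm{id}_E-C(z)\pi .
\]
Then $R$ is holomorphic on $M$ and $RG=0$.

For $\lambda\in(I/\m I)^*$ we have $\lambda G=C(p)\lambda g$ and
$\pi\lambda G=\lambda g$. As $\lambda$ varies, $\lambda g$ runs through all of
$\C^k$. Thus $Q=C(p)\pi$ is a projection onto the finite-dimensional space of
vectors $\lambda G$, and $R(p)=\mathrm{id}_E-Q$. On that space $H$ is positive
definite, because $H(\lambda G)=[r]_p(\lambda)$. Hence there is $c>0$ with
\[
H(x)\geq c\|Qx\|^2-2\|Qx\|\,\|R(p)x\|-\|R(p)x\|^2\qquad(x\in E).
\]
Since $R$ is continuous in the operator norm, there are $T,\delta>0$ and
$0<\eps\leq1/3$ such that
\begin{equation}\label{eq:finsler}
H(x)+T\|R(z)x\|^2\geq\delta\|x\|^2\qquad(|z-p|\leq\eps,\ x\in E).
\end{equation}

Now choose points $p_\nu$ as in Discussion~\ref{disc:gauss}, and let
$R_\nu,T_\nu$ be the data attached to $p_\nu$. Take $t_\nu$ so large that
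$\chi_\nu\geq T_\nu$ on $D_\nu$ and that \eqref{eq:converge} holds with
$F_\nu=\|R_\nu\|^2$. Then
\[
a(z)x=\bigl(x_+,(\phi_\nu(z)\otimes R_\nu(z)x)_\nu\bigr),\qquad
b(z)x=\bigl(x_-,(\psi_\nu(z)\otimes R_\nu(z)x)_\nu\bigr)
\]
define holomorphic families of bounded operators, and
\[
\|a(z)x\|^2-\|b(z)x\|^2=H(x)+\sum_\nu\chi_\nu(z)\|R_\nu(z)x\|^2 .
\]
All terms of the sum are nonnegative, so \eqref{eq:finsler} shows that
Lemma~\ref{lem:operator} applies. Finally $\|aG\|^2-\|bG\|^2=r$, because
$R_\nu G=0$ for every $\nu$.
\end{proof}

\begin{cor}\label{cor:positive}
Every positive Hermitian function on a Stein manifold is a quotient of squared
norms without zeros. \qed
\end{cor}

For instance, $1+(z+\overline z)^2$ is a quotient of squared norms of entire
maps on $\C$. It is not a quotient of squared norms of polynomial maps, since
its part of highest degree is not a multiple of $|z|^2$.

\section{Real-analytic germs and the curve test}\label{sec:local}

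We need Quillen's theorem in the following form \cite{Qu,CD96}: if a real-valued
polynomial $F(X,\overline X)$ of bidegree $(e,e)$ is positive on
$\C^k\setminus\{0\}$, then for all large $l$ the Hermitian matrix of
coefficients of $|X|^{2l}F$ is positive definite.

\begin{thm}\label{thm:local}
Let $r\not\equiv0$ be a real-valued real-analytic germ at $p\in\C^n$, and let
$g=(g_1,\dots,g_k)$ generate $I=\cI_{r,p}$. The following conditions are
equivalent, all being understood near $p$.
\begin{enumerate}
\item $r$ is a quotient of squared norms.
\item $r\geq0$, and $r$ divides a nonzero squared norm in the ring of
real-analytic germs.
\item $r$ passes the curve test at $p$.
\item $r\geq c\|g\|^2$ for some $c>0$.
\item $r=\|f\|^2-\|f'\|^2$ with $\|f'\|\leq c\|f\|$ for some $c<1$.
\item $r\geq0$, and $|r(z,w)|^2\leq C\,r(z)\,r(w)$ for some $C$.
\item For all large $m$, the function $\|g\|^{2m}r$ is $I^{m+1}$-definite at $p$.
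\end{enumerate}
When they hold, $r$ has a denominator $K\|g\|^{2m}$ with $K$ a positive squared
norm.
\end{thm}

\begin{proof}
It is clear that $(1)\Rightarrow(2)$. We claim that each of (2) and (3) implies
\begin{itemize}
\item[$(*)$] there is a proper analytic germ $Y$ such that the condition in
Definition~\ref{def:curve} holds for all $\gamma$ not contained in $Y$.
\end{itemize}
For (3) this is trivial. For (2), suppose that $r$ divides $\|A\|^2$ and let
$Y=\{A=0\}$. If $\gamma$ is not contained in $Y$, then $\|A\circ\gamma\|^2$ is a
power of $t\overline t$ times a unit in the factorial ring
$\C\{t,\overline t\}$. So $r\circ\gamma=t^a\overline t^{\,b}u$ with $u$ a unit.
Since $r$ is real, $a=b$, and since $r\geq0$, $u(0)>0$.

$(*)\Rightarrow(4)$. As in \cite{Var}, we resolve the base ideal. Let $U$ be a
small ball on which \eqref{eq:rep} holds, and let $\pi:\widetilde U\to U$ be a
proper modification, with $\widetilde U$ smooth, that makes $(g)$ locally
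principal \cite{Hi}. Near $q\in\pi^{-1}(p)$ write $g\circ\pi=\tau v$, with $\tau$
scalar and $v(q)\neq0$. Then
\[
r(\pi z,\pi w)=\tau(z)\overline{\tau(w)}\,\widetilde r(z,w),\qquad
\widetilde r(z,w)=\sum_{i,j} h_{ij}(\pi z,\pi w)\,v_i(z)\overline{v_j(w)} .
\]
The germ $\widetilde r(q,\cdot)$ is not zero. For otherwise
$r(\cdot,w)\circ\pi\in\tau\m_q$ for all $w$ in some nonempty open subset of $U$.
These functions $r(\cdot,w)$ generate $I$ by Discussion~\ref{disc:jets}, which
contradicts $v(q)\neq0$.

Choose a curve $\widetilde\gamma$ through $q$ that is not contained in
$\pi^{-1}(Y)$ and on which neither $\tau$ nor $\widetilde r(\cdot,q)$ vanishes
identically. Then $\widetilde r\circ\widetilde\gamma\in\C\{t,\overline t\}$ is
divisible by neither $t$ nor $\overline t$. By $(*)$, applied to
$\pi\circ\widetilde\gamma$, it must be a unit with positive constant term. Thus
$\widetilde r(q)>0$, and $(r/\|g\|^2)\circ\pi=\widetilde r/\|v\|^2$ has a
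positive lower bound near $q$. Since $\pi$ is proper, (4) follows.

$(4)\Rightarrow(3)$. If $g\circ\gamma\equiv0$, then $r\circ\gamma\equiv0$.
Otherwise $g\circ\gamma=t^jv(t)$ with $v(0)\neq0$. By \eqref{eq:rep},
$r\circ\gamma=|t|^{2j}u$ with $u$ real-analytic, and $u\geq c\|v\|^2$ by (4).

$(4)\Rightarrow(5)$. Take $f,f'$ from Lemma~\ref{lem:decomp}. By
Lemma~\ref{lem:division} and (4), there is a constant $C$ with
$\|f'\|^2\leq Cr=C(\|f\|^2-\|f'\|^2)$.

$(5)\Rightarrow(6)$. We have $|r(z,w)|\leq2\|f(z)\|\,\|f(w)\|$ and
$r\geq(1-c^2)\|f\|^2$.

$(6)\Rightarrow(4)$. The ideal $I$ is generated by finitely many functions
$r(\cdot,w_i)$ with $w_i$ near $p$, and each $|r(\cdot,w_i)|^2$ is at most a
constant times $r$.

$(4)\Rightarrow(7)$. Let $\fq$ be the kernel of the graded surjection
\[
\C[X_1,\dots,X_k]\longrightarrow\bigoplus_{m\geq0}I^m/\m I^m,\qquad X_i\mapsto g_i .
\]
The zero set of $\fq$ in $\mathbb P^{k-1}$ is the fiber over $p$ of the blowup
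of $I$. So it consists of the limits of $[g(z)]$ as $z\to p$. By (4), the
polynomial $H(X)=\sum h_{ij}(p,p)X_i\overline{X_j}$ satisfies $H\geq c|X|^2$ on
the zero set of $\fq$. Choose forms $P_i\in\fq$ of a common degree $e\geq1$ that
define this set. By compactness of the unit sphere, for large $C$ the polynomial
\[
F=|X|^{2e-2}H+C\sum_i|P_i|^2
\]
is positive away from the origin. Quillen's theorem shows that for large $l$ the
polynomial $|X|^{2l}F$ defines a positive definite form on the dual of
$\C[X]_{l+e}$. Restrict this form to the subspace $(I^{l+e}/\m I^{l+e})^*$. The
terms involving the $P_i$ vanish there. By \eqref{eq:form}, what remains is
$[\,\|g\|^{2m}r\,]_p$, where $m=l+e-1$.

$(7)\Rightarrow(1)$. By Proposition~\ref{pr:basic}(c), $\|g\|^{2m}r$ is definite
on a small ball. Theorem~\ref{thm:definite} gives (1) and the last assertion.
\end{proof}

If $r$ is a bihomogeneous polynomial, then taking terms of lowest degree in an
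identity $r\|B\|^2=\|A\|^2$ at the origin gives an identity with polynomial
maps. So the equivalence of (1) and (5) contains Varolin's criterion for such
polynomials.

\section{Gluing denominators and manifolds of dimension 2}\label{sec:global}

Local denominators cannot be patched by a partition of unity, because being a
squared norm is not a pointwise condition. Definiteness, however, is pointwise,
open and convex. The proof below first improves the local denominators so that
they satisfy a condition of this kind.

For an ideal $\fa$, write $|\fa|$ for the norm of a tuple of local generators.
It is well defined up to bounded factors, a relation we denote by $\asymp$. For
$\fa\neq0$, let $\cK_l(\fa)$ be the sheaf of germs $u$ such that
$|u|^2|\fa|^{-2l}$ is locally integrable. This ideal contains $\fa^l$, and it is
coherent by Nadel's theorem \cite{Na}. Skoda's division theorem \cite{Sk} implies
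that
\begin{equation}\label{eq:skoda}
\cK_{n+2}(\fa)=\fa\,\cK_{n+1}(\fa).
\end{equation}

\begin{thm}\label{thm:global}
Let $r$ be a nonzero Hermitian function on a Stein manifold $M$, with base ideal
$\cI$. The following conditions are equivalent.
\begin{enumerate}
\item $r$ is a quotient of squared norms on $M$.
\item There is a nonzero coherent ideal $\cJ$ such that, for every $p$, the germ
of $r$ at $p$ has a denominator whose base ideal at $p$ is $\cJ_p$.
\item There is a nonzero coherent ideal $\cJ$ such that, for every $p$, there is
a positive definite form $\beta_p$ on $(\cJ_p/\m\cJ_p)^*$ for which
$\beta_p\cdot[r]_p$ is positive definite on $(\cJ_p\cI_p/\m\cJ_p\cI_p)^*$.
\end{enumerate}
Every ideal $\cJ$ as in \textup{(3)} is the base ideal of a denominator on $M$.
\end{thm}

No compatibility between different points is required of the denominators in (2)
or of the forms in (3).

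\begin{proof}
$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. Let $\fa=\cJ\cI$ and $\cK=\cK_{n+1}(\fa)$. We show that (3)
holds for the ideal $\cJ\cK$. Fix $p$ and write $r\|B\|^2=\|A\|^2$ near $p$,
where the components of $B$ generate $\cJ_p$. Let $\fb$ be the ideal generated
by the components of $A$. By Lemma~\ref{lem:division}, $\|A\|\asymp|\fb|$ and
$\|B\|\asymp|\cJ|$. By Theorem~\ref{thm:local}(4) and \eqref{eq:rep},
$r\asymp|\cI|^2$. Hence $|\fb|\asymp|\fa|$ near $p$, and \eqref{eq:skoda} gives
\[
\fb\,\cK_p=\cK_{n+2}(\fb)_p=\cK_{n+2}(\fa)_p=\cJ_p\cK_p\cI_p .
\]
Let $k$ be a tuple of generators of $\cK_p$, and let $s=\|B\|^2\|k\|^2$. By
Proposition~\ref{pr:basic}(a), $s$ is $\cJ_p\cK_p$-definite at $p$, while
$sr=\|A\|^2\|k\|^2$ is $\cJ_p\cK_p\cI_p$-definite at $p$. We take
$\beta_p=[s]_p$.

$(3)\Rightarrow(1)$. By Theorem~A, global sections of $\cJ$ map onto
$\cJ_p/\m\cJ_p$. So there is a finite sum $S_p$ of squared moduli of such
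sections with $[S_p]_p=\beta_p$. By Proposition~\ref{pr:basic}(b),(c), there is
a radius $\eps\leq1/3$ such that $S_p$ is $\cJ$-definite and $S_pr$ is
$\cJ\cI$-definite on $|z-p|\leq3\eps$. Choose $p_\nu$ and $D_\nu$, $\nu\geq1$, as
in Discussion~\ref{disc:gauss}, and write $S_\nu=S_{p_\nu}$. Also fix a squared
norm $T$ on $M$ with base ideal $\cJ\cI$. One is obtained by scaling a countable
family of global generators.

We choose $t_1,t_2,\dots$ in turn, so large that \eqref{eq:converge} holds with
$F_\nu=S_\nu$, and so that the following inequalities of leading forms hold
relative to $\cJ\cI$:
\begin{align}
\sum_{\mu\leq\nu}\chi_\mu(q)\,[S_\mu r]_q&\geq2\,[T]_q
&&(q\in D_\nu),\label{eq:big}\\
\chi_\nu(q)\,[S_\nu r]_q&\geq-2^{-\nu}\,[T]_q
&&(q\in D_1\cup\dots\cup D_{\nu-1}).\label{eq:small}
\end{align}
This is possible by Proposition~\ref{pr:basic}(d). Indeed, on $D_\nu$ the form
$[S_\nu r]$ dominates a positive multiple of $[T]$, the earlier terms are
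bounded by a multiple of $[T]$, and $\chi_\nu\to\infty$. This gives
\eqref{eq:big}. In \eqref{eq:small}, the left side is nonnegative where
$|q-p_\nu|\leq3\eps_\nu$. At the remaining points $\chi_\nu\to0$ uniformly,
while $[S_\nu r]$ is bounded by a fixed multiple of $[T]$.

The series $S=\sum_\nu\chi_\nu S_\nu$ converges locally uniformly on
$M\times M$ to a Hermitian function with $\cI_S\inc\cJ$. By
Discussion~\ref{disc:jets}, its leading forms may be computed term by term. Each
$[S_\nu]_q$ is nonnegative, and is positive definite for $q\in D_\nu$. So $S$ is
$\cJ$-definite everywhere. By \eqref{eq:big} and \eqref{eq:small},
$[Sr]_q\geq[T]_q$ for all $q$. So $Sr$ is definite everywhere as well.

Theorem~\ref{thm:definite} now provides positive squared norms $K_1$ and $K_2$
such that $K_1S$ and $K_2Sr$ are squared norms. Then $K_1K_2S$ is a denominator
for $r$, and its base ideal is $\cJ$.
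\end{proof}

\begin{cor}\label{cor:compact}
If a Hermitian function on a Stein manifold passes the curve test at every
point, then it is a quotient of squared norms on every relatively compact
domain.
\end{cor}

\begin{proof}
We may assume that $r\not\equiv0$ and, after enlarging the domain, that it is
Stein. By Theorem~\ref{thm:local}(7) and Proposition~\ref{pr:basic}(c), each
point has a neighborhood on which $\|g\|^{2m}r$ is $\cI^{m+1}$-definite for some
$m$, where $g$ is a tuple of local generators of $\cI$. The same then holds
there for every larger $m$. By compactness, condition (3) of
Theorem~\ref{thm:global} holds on the domain with $\cJ=\cI^m$ for a single $m$.
\end{proof}

\begin{cor}\label{cor:dimtwo}
Let $r$ be a Hermitian function on a Stein manifold $M$, and suppose that
$\cI_r$ is locally principal outside a closed discrete set. This is always so if
$\dim M\leq2$. Then $r$ is a quotient of squared norms on $M$ if and only if it
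passes the curve test at every point.
\end{cor}

\begin{proof}
The locus where a coherent ideal on a manifold is not locally principal is
analytic of codimension at least two. This gives the second sentence. Necessity
of the test is part of Theorem~\ref{thm:local}.

Suppose that $r\not\equiv0$ passes the test. At each point $p$ write $g=dg'$,
where $g$ generates $\cI_{r,p}$ and $d$ is a greatest common divisor of its
entries. The ideal $(g')$ is the unit ideal outside the discrete set, and at the
remaining points it contains a power of $\m$. By Theorem~\ref{thm:local},
$|d|^{2m}K\|g'\|^{2m}r$ is a squared norm near $p$, for some $m=m(p)$ and some
positive squared norm $K$. The finite matrices of $K\|g'\|^{2m}r$ are then
positive semidefinite at points where $d\neq0$, and hence at all points by
continuity. So $K\|g'\|^{2m}$ is a denominator at $p$, with base ideal
$(g')^{m}$. These ideals are the stalks of a coherent ideal with discrete zero
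set, and Theorem~\ref{thm:global}(2) applies.
\end{proof}

The Stein hypothesis is needed even for Corollary~\ref{cor:positive}. If
$|z|^2-1$ were a quotient of squared norms outside the closed unit ball of
$\C^2$, then by Hartogs' theorem it would be one on all of $\C^2$, although it
takes negative values there.

\section{A negative example and a lower bound for denominators}\label{sec:counter}

The exponent $m$ in Theorem~\ref{thm:local} may be unbounded along a component
of the zero set of the base ideal. To show that this is a real obstruction, we
need a lower bound that holds for every denominator. We use the classical
observation that a polynomial of low degree with nonnegative coefficients has no
nonzero root of small argument.

\begin{lemma}\label{lem:angle}
Let $(x,y,z')$ be local coordinates centered at $p$, and let $0<\theta\leq\pi$.
Suppose that the part of lowest degree in the Taylor series of $r$ at $p$ is a
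positive multiple of
\[
\rho=|x|^4-2\cos\theta\,|xy|^2+|y|^4 .
\]
If $\|B\|^2$ is a denominator for $r$ near $p$, then
$\ord_pB\geq\pi/\theta-2$.
\end{lemma}

\begin{proof}
Let $m=\ord_pB$. Comparing parts of lowest degree gives
$\rho\|B_m\|^2=\|A_{m+2}\|^2$, where $B_m$ and $A_{m+2}$ are nonzero homogeneous
polynomial maps of the indicated degrees. Fix $z'$ so that
$B_m(\cdot,\cdot,z')\not\equiv0$, and average the identity over the arguments of
$x$ and $y$. With $X=|x|^2$ and $|y|=1$ we obtain a polynomial identity
\[
(X^2-2X\cos\theta+1)\,b(X)=a(X).
\]
Here $a$ is nonzero, has nonnegative coefficients, and has degree at most $m+2$.
Thus $a(e^{i\theta})=0$. If $(m+2)\theta<\pi$, then the numbers $e^{ij\theta}$
with $0\leq j\leq m+2$ lie in an open half-plane bounded by a line through the
origin, and this is impossible.
\end{proof}

\begin{thm}\label{thm:counter}
Let $M$ be a Stein manifold. The following conditions are equivalent.
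\begin{enumerate}
\item Every Hermitian function on $M$ that is a quotient of squared norms near
each point is a quotient of squared norms on $M$.
\item $\dim M\leq2$.
\end{enumerate}
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$ follows from Theorem~\ref{thm:local} and
Corollary~\ref{cor:dimtwo}.

Assume that $\dim M\geq3$. Choose $x,y\in\cO(M)$ that vanish at some point and
have independent differentials there. Let $Z$ be the irreducible component of
$\{x=y=0\}$ through that point. It has positive dimension, so it is not compact,
and some coordinate $t$ of the embedding $M\inc\C^N$ is unbounded on $Z$. Put
\[
r=(1+|t|^2)\bigl(|x|^2-|y|^2\bigr)^2+4|xy|^2 .
\]
Then $\cI_r\inc(x,y)^2$ and $r\geq(|x|^2+|y|^2)^2$. So condition (4) of
Theorem~\ref{thm:local} holds at every point.

Suppose that $\|B\|^2$ is a denominator on $M$, and let $m$ be the least order
of vanishing of $B$ at a point of $Z$. Since $Z$ is irreducible, the points
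$p\in Z$ at which $\ord_pB=m$ and $dx\wedge dy\neq0$ are dense in $Z$. At such a
point, Lemma~\ref{lem:angle} applies with
\[
\cos\theta=1-\frac{2}{1+|t(p)|^2} .
\]
Letting $|t(p)|\to\infty$ makes $\theta\to0$. This contradicts
$m\geq\pi/\theta-2$.
\end{proof}

For $M=\C^3$ this is the polynomial displayed in \S\ref{sec:intro}. It is a
quotient of squared norms on every ball, by Corollary~\ref{cor:compact}. We end
with a family in which the global condition can be made completely explicit.

\begin{example}
Let $c$ be any Hermitian function on $\C$, and let
\[
r=|x|^4-2c(t)\,|xy|^2+|y|^4\qquad\text{on }\C^3 .
\]
By Theorem~\ref{thm:local}(4), $r$ is a quotient of squared norms near every
point if and only if $c(t)<1$ for all $t$. We claim that it is one on $\C^3$ if
and only if $\sup c<1$. Necessity follows from Lemma~\ref{lem:angle}, as in the
preceding proof.

Conversely, suppose that $c\leq c_0<1$. By Quillen's theorem there is an $m$
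such that all coefficients of $(X+Y)^m(X^2-2c_0XY+Y^2)$ are positive. They
remain positive when $c_0$ is replaced by any smaller number. Hence
$(|x|^2+|y|^2)^mr$ is $(x,y)^{m+2}$-definite along the $t$-axis, and it is
positive elsewhere. The claim now follows from Theorem~\ref{thm:definite}.
\end{example}

\begin{thebibliography}{CD99}

\bibitem[Ar]{Ar} N.~Aronszajn, \emph{Theory of reproducing kernels}, Trans.
Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem[CD96]{CD96} D.~W. Catlin and J.~P. D'Angelo, \emph{A stabilization
theorem for Hermitian forms and applications to holomorphic mappings}, Math.
Res. Lett. \textbf{3} (1996), 149--166.

\bibitem[CD99]{CD99} D.~W. Catlin and J.~P. D'Angelo, \emph{An isometric
imbedding theorem for holomorphic bundles}, Math. Res. Lett. \textbf{6} (1999),
43--60.

\bibitem[DA05]{DA05} J.~P. D'Angelo, \emph{Complex variables analogues of
Hilbert's seventeenth problem}, Internat. J. Math. \textbf{16} (2005), 609--627.

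\bibitem[DA11]{DA11} J.~P. D'Angelo, \emph{Hermitian analogues of Hilbert's
17-th problem}, Adv. Math. \textbf{226} (2011), 4607--4637.

\bibitem[DV]{DV} J.~P. D'Angelo and D.~Varolin, \emph{Positivity conditions for
Hermitian symmetric functions}, Asian J. Math. \textbf{8} (2004), 215--231.

\bibitem[De]{Dem} J.-P. Demailly, \emph{Complex analytic and differential
geometry}, online book, Universit\'e de Grenoble, 2012.

\bibitem[Hi]{Hi} H.~Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero. I, II}, Ann. of Math. (2)
\textbf{79} (1964), 109--326.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems
for the $\overline\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Le]{Le} L.~Lempert, \emph{Imbedding strictly pseudoconvex domains into
a ball}, Amer. J. Math. \textbf{104} (1982), 901--904.

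\bibitem[Na]{Na} A.~M. Nadel, \emph{Multiplier ideal sheaves and
K\"ahler--Einstein metrics of positive scalar curvature}, Ann. of Math. (2)
\textbf{132} (1990), 549--596.

\bibitem[Qu]{Qu} D.~G. Quillen, \emph{On the representation of hermitian forms
as sums of squares}, Invent. Math. \textbf{5} (1968), 237--242.

\bibitem[Sk]{Sk} H.~Skoda, \emph{Application des techniques $L^2$ \`a la
th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 545--579.

\bibitem[Tr]{Tr} F.~Tr\`eves, \emph{Topological vector spaces, distributions and
kernels}, Academic Press, New York, 1967.

\bibitem[Va]{Var} D.~Varolin, \emph{Geometry of Hermitian algebraic functions.
Quotients of squared norms}, Amer. J. Math. \textbf{130} (2008), 291--315.

\bibitem[Wh]{Wh} H.~Whitney, \emph{Analytic extensions of differentiable
functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934),
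63--89.

\end{thebibliography}

\end{document}
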